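\documentclass{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand*{\vr}{\varrho}
\newcommand*{\la}{\lambda}
\newcommand*{\de}{\delta}
\newcommand*{\te}{\theta}
\newcommand*{\ve}{\varepsilon}
\newcommand*{\ga}{\gamma}
\newcommand*{\om}{\omega}
\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\Hc}{\mathcal H}
\newcommand*{\un}[1]{\underline{#1}}
\newcommand*{\wih}{\widehat}
\newcommand*{\Ev}{\mathbf E}
\newcommand*{\Pv}{\mathbf P}
\newcommand*{\Vv}{\mathbf{Var}}
\newcommand*{\Cov}{\mathbf{Cov}}
\newcommand*{\fl}[1]{\lfloor{#1}\rfloor}
\newcommand*{\di}{\,\mathrm d}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{ass}[tm]{Assumption}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the fluctuation bounds for deposition processes with microscopic concavity}
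\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bal\'azs, Komj\'athy and Sepp\"al\"ainen showed that in an attractive deposition process with product stationary distributions, microscopic concavity makes the second class particle fluctuate on the scale $t^{2/3}$. We give a short proof of their theorem. The new step is an inequality, valid for every process in the family, that compares second class particles at two nearby densities by counting the particles in a block. With it the lower bound follows in a few lines from the estimate that gives the upper bound. Microscopic concavity is used in a single lemma, and only for constant densities.
\end{abstract}

\noindent{\bf Keywords:} Interacting particle systems, second class particle, $t^{1/3}$-scaling, attractivity, microscopic concavity

\bigskip\noindent
{\bf 2020 Mathematics Subject Classification:} 60K35, 82C22

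\section{Introduction}

This paper concerns stationary attractive particle systems on $\Zb$ whose hydrodynamic flux has nonzero curvature. In such a system a second class particle should deviate from the characteristic by order $t^{2/3}$, and the current across the characteristic should fluctuate on the scale $t^{1/3}$. There are two kinds of rigorous results.

\medskip

\emph{Limit distributions.} Exact formulas identify the limit law of the current in special models, among them the stationary totally asymmetric and asymmetric simple exclusion processes \cite{FS,Agg}.

\medskip

\emph{Bounds of the correct order.} The coupling method began with last-passage models \cite{CG,BCS}, and was carried to the asymmetric simple exclusion process (ASEP) in \cite{BS10} and simplified in \cite{BS09}. Bal\'azs, Komj\'athy and Sepp\"al\"ainen \cite{BKS} isolated the property of ASEP that the argument needs, called it \emph{microscopic concavity}, and proved the bounds for all deposition processes that have it. Later developments include the KPZ equation \cite{BQS,GK}, interacting diffusions \cite{LNS}, and sharper tail estimates for particular models through an exponential moment identity \cite{EJS,LS}.

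\medskip

We reprove the main theorem of \cite{BKS}. The longer half of its proof is the lower bound. There one lowers the density on a segment of length of order $t^{2/3}$, and shows that the resulting height is almost as small as if the density had been lowered everywhere. For this one must know that the initial state far from the segment has little effect. In \cite{BKS} that takes a second use of microscopic concavity, with site-dependent densities, and the argument runs through four lemmas and three tuned parameters. The same step is handled by the polymer representation in \cite{GK} and by a substitute for the polymer measure in \cite{LNS}.

Our proof has no such step. In place of a height we look at the number of particles in one block at time $t$, minus the number in another block at time $0$. Raising the initial state outside the second block can only increase this difference, so attractivity bounds its positive part, whatever the distant particles do. Since the difference has mean zero, a bound on its positive part is enough. The outcome, Lemma \ref{lm:block}, says that if the second class particle is concentrated in a window much shorter than $n$, then it stays within distance $n$ of that window when the density is lowered by order $n^{-1/2}$. But that change of density shifts the particle by order $tn^{-1/2}$. These two facts are compatible only if $n$ is at least of order $t^{2/3}$.

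The block inequality and this use of it are the contribution of the paper. The upper bound is the argument of \cite{BS09,BKS}, rearranged so that one estimate serves for both tails and for the lower bound as well. The change of measure inside Lemma \ref{lm:block} is also borrowed from \cite{BS10,BKS}. The only nonelementary input is a pair of exact identities from \cite{BS07}, on which \cite{BKS} also rests. They hold for symmetric processes too, so they do not determine the exponents.

Section \ref{sc:def} describes the processes and states the results. The upper bound is proved in Section \ref{sc:ub} and the lower bound in Section \ref{sc:lb}. Section \ref{sc:free} records what the block inequality gives when microscopic concavity is not assumed.

\subsubsection*{Notation}
Constants $c,\,C,\,C_i$ are positive and finite. They may depend on the rates and on the fixed density $\vr$, but not on time, and $c,\,C$ may change between occurrences. We write $a^+=\max\{a,\,0\}$, and $\un e_i$ for the configuration with one particle at site $i$ and none elsewhere.

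\section{Definitions and results}\label{sc:def}

The setting is that of \cite{BKS,BS07}.

\subsection{The processes}

Let $-\infty\le\om^{\min}\le0$ and $1\le\om^{\max}\le\infty$ be extended integers, and let $I=\Zb\cap[\om^{\min},\,\om^{\max}]$. A configuration $\un\om\in I^\Zb$ is the negative gradient of a height function, $\om_i=h_{i-1}-h_i$. At rate $p(\om_i,\,\om_{i+1})$ a particle moves from $i$ to $i+1$, and $h_i$ goes up by one. At rate $q(\om_i,\,\om_{i+1})$ the opposite move occurs. Heights are normalized by $h_0(0)=0$, and $h_x$ means $h_{\fl x}$ for real $x$. The rates satisfy the following conditions.
\begin{itemize}
\item Moves that would leave $I$ have rate zero. The other rates are positive, except that one of $p$ and $q$ may vanish identically.
\item (Attractivity.) The function $p$ is nondecreasing in its first variable and nonincreasing in its second, and the reverse holds for $q$.
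\item With $g=p+q$, the sum $g(x,\,y)+g(y,\,z)+g(z,\,x)$ is symmetric in $x,\,y,\,z$. Moreover $p(y,\,z)=s_p(y,\,z+1)f(y)$ and $q(y,\,z)=s_q(y+1,\,z)f(z)$, where $s_p$ and $s_q$ are symmetric, and $f$ is positive except that $f(\om^{\min})=0$ when $\om^{\min}$ is finite.
\end{itemize}
As in \cite{BKS}, we take for granted that the process and the basic coupling can be constructed on a set of configurations that has full measure under the stationary distributions of Section \ref{sc:stat}, and that the rates have all moments under these distributions. Every initial distribution used below is absolutely continuous with respect to one of them.

\subsection{Basic coupling}

Two processes in \emph{basic coupling} perform each move together at the smaller of their two rates. The one with the larger rate also performs it alone, at the difference of the rates. By attractivity, $\un\eta(0)\le\un\om(0)$ implies $\un\eta(t)\le\un\om(t)$ for all $t$. The surplus particles $\un\om-\un\eta$ are then conserved, and are called \emph{second class particles}. Since heights count currents,
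\begin{equation}\label{eq:count}
\begin{aligned}
h^\om_x(t)-h^\eta_x(t)={}&\text{the net number of second class particles that cross,}\\
&\text{left to right, the segment from $(\tfrac12,\,0)$ to $(\fl x+\tfrac12,\,t)$.}
\end{aligned}
\end{equation}

\subsection{Stationary distributions and exact identities}\label{sc:stat}

Define $f(z)!$ on $I$ by $f(0)!=1$ and $f(z)!=f(z)\cdot f(z-1)!$. Let $\Theta$ be the interior of the set where $Z(\te)=\sum_{z\in I}e^{\te z}/f(z)!$ is finite, and assume that $\Theta$ is not empty. The mean $(\log Z)'(\te)$ of the distribution $e^{\te z}/(Z(\te)f(z)!)$ is smooth in $\te\in\Theta$ and has a positive derivative. We call its values \emph{densities}, denote its inverse by $\te(\la)$, and put
\[
\mu^\la(z)=\frac{e^{\te(\la)z}}{Z(\te(\la))\,f(z)!}\qquad(z\in I).
\]
Let $\sigma_\la^2>0$ be the variance of $\mu^\la$. The likelihood ratios in this family are monotone, so $\mu^\la$ increases stochastically with $\la$. The product measure with marginals $\mu^\la$ is stationary \cite{BS07}, and $\Ev^\la$, $\Vv^\la$, $\Cov^\la$ refer to the stationary process.

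The flux and the characteristic speed are
\[
\Hc(\la)=\Ev^\la[p(\om_0,\,\om_1)-q(\om_0,\,\om_1)]\qquad\text{and}\qquad V^\la=\Hc'(\la).
\]
The flux is smooth, because $Z^2\Hc$, as a function of $\te$, is a series of exponentials that converges absolutely on $\Theta$. By stationarity,
\begin{equation}\label{eq:mean}
\Ev^\la h_i(t)=t\Hc(\la)-\la i\qquad(i\in\Zb).
\end{equation}

A second probability distribution on $I$ is given by
\[
\wih\mu^\la(y)=\sigma_\la^{-2}\sum_{z>y}(z-\la)\mu^\la(z)=\sigma_\la^{-2}\sum_{z\le y}(\la-z)\mu^\la(z).
\]
The tails of $\mu^\la$ decay exponentially, uniformly for $\la$ in a compact set of densities. By these two formulas the same is true of $\wih\mu^\la$.

Start a process from independent occupations, with law $\wih\mu^\la$ at the origin and $\mu^\la$ elsewhere. Put it in basic coupling with the process that has one more particle at the origin, and let $Q^\la(t)$ be the position of the single second class particle. By \cite[Corollaries 2.4 and 2.5]{BS07}, for every density $\la$, every $i\in\Zb$ and $t\ge0$,
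\begin{align}
\Vv^\la(h_i(t))&=\sigma_\la^2\,\Ev|Q^\la(t)-i|,\label{eq:var}\\
\Ev Q^\la(t)&=V^\la t.\label{eq:speed}
\end{align}

\subsection{Microscopic concavity}

Let $\la<\la'$ be densities. A \emph{$(\la,\,\la')$-pair} consists of two processes $\un\eta\le\un\om$ in basic coupling, with the vectors $(\eta_i(0),\,\om_i(0))$ independent over $i$. For $i\ne0$ these vectors have a common law with marginals $\mu^\la$ and $\mu^{\la'}$. At the origin $\eta_0(0)\sim\wih\mu^\la$, $\om_0(0)-1\sim\wih\mu^{\la'}$ and $\eta_0(0)<\om_0(0)$. The second class particles are labeled so that their positions $X_j(t)$, $j\in\Zb$, are nondecreasing in $j$ at all times, and $X_0(0)=0<X_1(0)$.

From now on a density $\vr$ is fixed.

\begin{ass}[Microscopic concavity]\label{as:mc}
There are positive constants $\ga_0$, $t_0$, $\kappa$, $C_0$ with the following property. Let $0<\de<\ga_0$, and let $(\la,\,\la')$ be $(\vr-\de,\,\vr)$ or $(\vr,\,\vr+\de)$. Then a $(\la,\,\la')$-pair can be constructed jointly with integer-valued processes $y(\cdot)$ and $z(\cdot)$, both started at $0$, such that
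\begin{itemize}
\item[\rm(a)] each of $(\un\om-\un e_{X_y},\,\un\om)$ and $(\un\eta,\,\un\eta+\un e_{X_z})$ evolves in basic coupling;
\item[\rm(b)] $y(t)\le z(t)$ for all $t$;
\item[\rm(c)] $\Pv\{y(t)\ge k\}+\Pv\{z(t)\le-k\}\le C_0\,t^{\kappa-1}\de^{2\kappa-3}k^{-\kappa}$ for $t\ge t_0$ and $k>0$.
\end{itemize}
\end{ass}

This is the part of \cite[Assumption 2.1]{BKS} that we need. That assumption asks for the construction for all ordered site-dependent densities within distance $\ga<\ga_0$ of $\vr$, with $\ga$ in place of $\de$ in (c) and with $3/2\le\kappa<3$. Ours is the case of constant densities and $\ga=\de$. The threshold $t_0$ is uniform in $\de$, as it is in \cite{BKS}, where the bound is applied with $\ga$ depending on $t$.

\subsection{Results}

Abbreviate $Q=Q^\vr$ and $V=V^\vr$. The remaining hypotheses are those of \cite[Assumption 2.2]{BKS}.

\begin{ass}\label{as:main}
We have $\Hc''(\vr)<0$. There are positive constants $\alpha_0$, $t_0$, $C_0$ such that $\Pv\{|Q(t)|>K\}\le C_0t^2/K^3$ for $t\ge t_0$ and $K>\alpha_0t$.
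\end{ass}

We use the same $t_0\ge1$ and $C_0$ in both assumptions.

\begin{tm}[{\cite[Theorem 2.3]{BKS}}]\label{tm:main}
Under Assumptions \ref{as:mc} and \ref{as:main} there is a constant $C_1=C_1(\vr)$ such that, for every $1\le m<3$,
\[
\frac1{C_1}<\liminf_{t\to\infty}\frac{\Ev|Q(t)-Vt|^m}{t^{2m/3}}\le\limsup_{t\to\infty}\frac{\Ev|Q(t)-Vt|^m}{t^{2m/3}}<\frac{C_1}{3-m}.
\]
\end{tm}

By \eqref{eq:var}, the case $m=1$ says that $\Vv^\vr(h_{Vt}(t))$ is of order $t^{2/3}$. The assumptions are verified for ASEP in \cite{BS09} and for a class of zero range processes in \cite{BKS}. We do not revisit these examples.

Put
\[
\Psi^\la(t)=\Ev|Q^\la(t)-V^\la t|\qquad\text{and}\qquad\Psi(t)=\Psi^\vr(t).
\]
These are finite, since $Q^\la(t)$ has the finite mean \eqref{eq:speed}. Our method also gives a lower bound that requires neither assumption, if one of two nearby densities is allowed to carry it.

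\begin{pr}\label{pr:free}
For any process in the family and any density with $\Hc''(\vr)\ne0$, there is $c>0$ such that, for all large $t$ and $\la=\vr-t^{-1/3}$,
\[
\Psi^\vr(t)+\Psi^\la(t)\ge ct^{2/3}.
\]
\end{pr}

\section{Upper bound of the main theorem}\label{sc:ub}

The second class particles of a $(\la,\,\la')$-pair travel at the Rankine--Hugoniot speed $R$. We show that $Q^{\la'}(t)$ is unlikely to be far to the right of $Rt$, and that $Q^\la(t)$ is unlikely to be far to its left. The error probabilities involve height variances, which \eqref{eq:var} expresses through $\Psi(t)$. Integrating the tail estimate therefore bounds $\Psi(t)$ in terms of itself.

Fix $0<\ga<\ga_0$ and $\ve,\,L>0$ such that $J=[\vr-\ga,\,\vr+\ga]$ consists of densities and
\[
4\ve\le-\Hc''\le L\quad\text{on }J.
\]
We first note that a change at one site has no real effect on the height.

\begin{lm}\label{lm:height}
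Let $\la\in J$. Suppose that the variables $\om_i(0)$ are independent, that $\om_i(0)\sim\mu^\la$ for $i\ne0$, and that $\om_0(0)$ or $\om_0(0)-1$ has law $\wih\mu^\la$. Then for all $x\in\Rb$ and $t\ge0$,
\[
\Ev\bigl[(h^\om_x(t)-t\Hc(\la)+\la x)^2\bigr]\le C\bigl(1+\Ev|Q^\la(t)-x|\bigr).
\]
\end{lm}

\begin{proof}
For the stationary process this bound follows from \eqref{eq:mean} and \eqref{eq:var}. Obtain a stationary process $\un\om'$ by resampling $\om_0(0)$ from $\mu^\la$, and run it in basic coupling with $\un\om$. The two are ordered, so by \eqref{eq:count} their heights differ by at most $|\om_0(0)-\om'_0(0)|$. This variable has a second moment bounded uniformly over $J$.
\end{proof}

For $0<\de\le\ga$ let $(\la,\,\la')$ be $(\vr-\de,\,\vr)$ or $(\vr,\,\vr+\de)$, and set
\[
R=\frac{\Hc(\la')-\Hc(\la)}\de,\qquad x_\pm=(R\pm\ve\de)t.
\]
Since $R$ is the average of $\Hc'$ over $[\la,\,\la']$, we have $2\ve\de\le|R-V|\le L\de/2$, with $R>V$ when $\la'=\vr$. Consequently
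\begin{equation}\label{eq:x}
|x_\pm-Vt|\le Lt\de,\qquad\text{and}\qquad x_-\ge Vt+\ve t\de\quad\text{if }\la'=\vr.
\end{equation}
The next lemma is the only place where microscopic concavity is used.

\begin{lm}\label{lm:sep}
For $t\ge t_0$, $0<\de\le\ga$ and either choice of $(\la,\,\la')$,
\[
\Pv\{Q^{\la'}(t)>x_+\}+\Pv\{Q^\la(t)\le x_-\}\le C_2\,\frac{\Psi(t)+t\de}{t^2\de^4}.
\]
\end{lm}

\begin{proof}
If $t\de<1$ then $t\de^3<1$ and the claim holds with $C_2=2$. So assume $t\de\ge1$. We work in the coupling of Assumption \ref{as:mc} and drop $t$ from the notation. By (a) we may take $Q^{\la'}=X_y$ and $Q^\la=X_z$. Then (b) gives $Q^{\la'}\le Q^\la$, so by \eqref{eq:speed}
\[
\Ev|Q^\la-Q^{\la'}|=(V^\la-V^{\la'})t\le Lt\de.
\]
One of these two particles is $Q$. With \eqref{eq:x} it follows that both $\Ev|Q^\la-x_\pm|$ and $\Ev|Q^{\la'}-x_\pm|$ are at most $\Psi+2Lt\de$.

Let $N_\pm=h^\om_{x_\pm}-h^\eta_{x_\pm}$ and $k=\ve t\de^2/2$. Note that
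\[
\bigl(t\Hc(\la')-\la'x_\pm\bigr)-\bigl(t\Hc(\la)-\la x_\pm\bigr)=\de(Rt-x_\pm)=\mp2k.
\]
Lemma \ref{lm:height}, applied to $\un\om$ and to $\un\eta$, thus gives
\[
\Ev[(N_\pm\pm2k)^2]\le C(\Psi+t\de).
\]
The second class particles stay ordered, and those that start in $(-\infty,\,0]$ have the labels $j\le0$. Hence \eqref{eq:count} says that $X_j\le x_\pm$ if and only if $j+N_\pm\le0$. Therefore
\begin{align*}
\{Q^{\la'}>x_+\}&=\{y+N_+>0\}\subset\{y\ge k\}\cup\{N_++2k\ge k\},\\
\{Q^\la\le x_-\}&=\{z+N_-\le0\}\subset\{z\le-k\}\cup\{N_--2k\le-k\}.
\end{align*}
By (c) and Chebyshev's inequality, the two probabilities add up to at most
\[
C_0\,t^{\kappa-1}\de^{2\kappa-3}k^{-\kappa}+\frac{C(\Psi+t\de)}{k^2}\le\frac C{t\de^3}+\frac{C(\Psi+t\de)}{t^2\de^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem \ref{tm:main}]
Let $t\ge t_0$. We claim that there is $C_3\ge1$ such that, with $r=(C_3t^2)^{1/3}$,
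\begin{equation}\label{eq:tail}
\Pv\{|Q(t)-Vt|>u\}\le r^3\,\frac{\Psi(t)+u}{u^4}\qquad\text{for all }u>0.
\end{equation}
Put $\alpha=2(\alpha_0+|V|)$. If $u>\alpha t$, the event implies $|Q(t)|>u/2>\alpha_0t$, and Assumption \ref{as:main} applies. If $u\le\alpha t$, take $\de=\min\{1/L,\,\ga/\alpha\}\cdot u/t$. Then $\de\le\ga$, and $|x_\pm-Vt|\le u$ by \eqref{eq:x}. Lemma \ref{lm:sep} bounds the upper tail with the pair $(\vr-\de,\,\vr)$ and the lower tail with the pair $(\vr,\,\vr+\de)$. This proves \eqref{eq:tail}.

Integrating \eqref{eq:tail} over $u\ge r$ gives $\Psi(t)\le r+\Psi(t)/3+r/2$, and so
\begin{equation}\label{eq:psi}
\Psi(t)\le3r=Ct^{2/3}.
\end{equation}
For $u\ge r$ the right side of \eqref{eq:tail} is now at most $4r^3/u^3$. Hence for $1\le m<3$,
\[
\Ev|Q(t)-Vt|^m\le r^m+4mr^3\int_r^\infty u^{m-4}\di u\le\frac{12\,r^m}{3-m}\le\frac{12\,C_3}{3-m}\,t^{2m/3}.\qedhere
\]
\end{proof}

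\section{Lower bound of the main theorem}\label{sc:lb}

Lower the density by $bt^{-1/3}$, with $b$ a large constant. Lemma \ref{lm:sep} shows that the second class particle then moves away from $Vt$ by order $t^{2/3}$. The next lemma shows that it could not do so if $\Psi(t)$ were much smaller than $t^{2/3}$.

\subsection{Counting particles in a block}

Neither Assumption \ref{as:mc} nor Assumption \ref{as:main} is needed in this subsection.

\begin{lm}\label{lm:block}
There are constants $\ga_1$ and $C_4$ such that, for all $\la\in[\vr-\ga_1,\,\vr]$, $t\ge0$, and integers $x$ and $n\ge1$,
\[
\Pv\{|Q^\la(t)-x|\ge n\}^3\le C_4\,e^{C_4n(\vr-\la)^2}\,\frac{\Ev|Q^\vr(t)-x|}n.
\]
\end{lm}

\begin{proof}
Choose $\ga_1$ so that $[\vr-\ga_1,\,\vr]$ consists of densities and $2\te(\vr-\ga_1)-\te(\vr)\in\Theta$. For a process $\un\om$ let
\[
A=A(\un\om)=S_t-S_0,\qquad S_t=\sum_{i=1}^n\om_{x+i}(t),\qquad S_0=\sum_{i=1}^n\om_i(0).
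\]

We first compute moments in the stationary process of density $\la$. Each of $S_t$ and $S_0$ is a sum of $n$ independent $\mu^\la$-distributed variables, so $\Ev^\la A=0$ and $\Ev^\la A^4\le Cn^2$. We have $S_t=h_x(t)-h_{x+n}(t)$ and $S_0=h_0(0)-h_n(0)$. By translation invariance, \eqref{eq:var} gives the variance of every difference $h_i(t)-h_j(0)$. With $W=Q^\la(t)-x$, polarization yields
\[
2\,\Cov^\la(S_t,\,S_0)=\sigma_\la^2\,\Ev\bigl[|W+n|+|W-n|-2|W|\bigr]=2\sigma_\la^2\,\Ev(n-|W|)^+.
\]
Since $S_t$ and $S_0$ both have variance $n\sigma_\la^2$, we get
\begin{equation}\label{eq:A2}
\Ev^\la A^2=2\sigma_\la^2\,\Ev\min\{|Q^\la(t)-x|,\,n\}.
\end{equation}
This holds in particular for $\la=\vr$.

Next we compare the two densities. Let $\un\eta$ be stationary with density $\la$. Let $\un\zeta(0)$ have independent coordinates, with law $\mu^\la$ on the block $\{1,\dots,n\}$ and $\mu^\vr$ elsewhere. Couple the initial states so that $\un\eta(0)\le\un\zeta(0)$, with equality on the block, and run the processes in basic coupling. They have the same $S_0$, and $\un\eta(t)\le\un\zeta(t)$, so
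\[
A(\un\eta)\le A(\un\zeta).
\]
The law of $\un\zeta$ has Radon--Nikodym derivative $F=\prod_{i=1}^n\mu^\la(\om_i(0))/\mu^\vr(\om_i(0))$ with respect to that of the stationary process of density $\vr$. Since $\Ev^\la A=0$,
\begin{equation}\label{eq:transfer}
\Ev^\la|A|=2\,\Ev A(\un\eta)^+\le2\,\Ev A(\un\zeta)^+=2\,\Ev^\vr[FA^+]\le2\bigl(\Ev^\vr F^2\cdot\Ev^\vr A^2\bigr)^{1/2}.
\end{equation}
Write $\te=\te(\la)$ and $\tau=\te(\vr)-\te(\la)$. Smoothness of $\log Z$ and of $\te(\cdot)$ gives
\[
\Ev^\vr F^2=\Bigl(\frac{Z(\te-\tau)Z(\te+\tau)}{Z(\te)^2}\Bigr)^n\le e^{Cn(\vr-\la)^2}.
\]

Finally, H\"older's inequality, \eqref{eq:transfer} and the fourth moment bound give
\[
(\Ev^\la A^2)^3\le(\Ev^\la|A|)^2\,\Ev^\la A^4\le Cn^2e^{Cn(\vr-\la)^2}\,\Ev^\vr A^2.
\]
By \eqref{eq:A2}, $\Ev^\la A^2\ge cn\,\Pv\{|Q^\la(t)-x|\ge n\}$ and $\Ev^\vr A^2\le C\,\Ev|Q^\vr(t)-x|$. Substitute these and divide by $n^3$.
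\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of the lower bound of Theorem \ref{tm:main}]
Take $\de=bt^{-1/3}$ and $(\la,\,\la')=(\vr-\de,\,\vr)$. By \eqref{eq:psi}, the bound in Lemma \ref{lm:sep} is at most $C(1+b)/b^4$, with $C$ independent of $b$. Fix $b$ so that this is at most $1/2$. Let $x=\fl{Vt}$ and $n=\fl{\ve bt^{2/3}}$, and let $t\ge t_0$ be so large that $\de\le\min\{\ga,\,\ga_1\}$ and $n\ge1$. Then $x_-\ge x+n$ by \eqref{eq:x}, and hence
\[
\Pv\{Q^\la(t)>x+n\}\ge\tfrac12.
\]
Since $n\de^2\le\ve b^3$, Lemma \ref{lm:block} gives
\[
\frac18\le C_4\,e^{C_4\ve b^3}\,\frac{\Psi(t)+1}n.
\]
Thus $\Psi(t)\ge ct^{2/3}$ for all large $t$, with some $c\le1$. By Jensen's inequality, $\Ev|Q(t)-Vt|^m\ge c^3t^{2m/3}$ for $1\le m<3$. The theorem holds with any $C_1>\max\{c^{-3},\,12C_3\}$.
\end{proof}

\section{A lower bound without microscopic concavity}\label{sc:free}

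The last proof used the assumptions only to see that $Q^\la(t)$ moves away from $Vt$. Markov's inequality shows the same if $\Psi^\la(t)$ is small.

\begin{proof}[Proof of Proposition \ref{pr:free}]
Let $x=\fl{Vt}$ and $n=\lceil\frac14|\Hc''(\vr)|t^{2/3}\rceil$. For large $t$ we have $|V^\la t-x|\ge2n$. If $\Psi^\la(t)\ge n/2$ we are done. Otherwise Markov's inequality gives $\Pv\{|Q^\la(t)-V^\la t|<n\}\ge1/2$, and so $\Pv\{|Q^\la(t)-x|\ge n\}\ge1/2$. As $n(\vr-\la)^2$ is bounded, Lemma \ref{lm:block} gives $\Psi^\vr(t)+1\ge cn$.
\end{proof}

\end{document}
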